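# On Induced Subdivisions with Exactly Prescribed Path Lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kühn and Osthus proved that a $K_{t,t}$-free graph of large average degree contains an induced subdivision of any given graph. We study how far the lengths of the subdividing paths can be prescribed. It was known that they can be made all equal (Girão & Hunter, 2023) or, for bipartite targets, all odd (Hunter, 2025). We show that they can be prescribed exactly. For fixed $h$, every $K_{t,t}$-free graph whose average degree exceeds a polynomial in $t$ has a large scale $L$ with the following property: it contains, as an induced subgraph, every bipartite subdivision of an $h$-vertex graph whose path lengths lie in $[(\log L)^{200},L]$. Bipartiteness is necessary, and the interval is optimal up to the value of the exponent. As consequences, we characterize the congruence conditions on path lengths that average degree can force, and we obtain an induced version of the Liu–Montgomery theorem on even cycle lengths.

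## 1 Introduction

A basic theme of extremal graph theory is that large average degree forces substructures. Subdivisions are a classical example, and much work has gone into controlling the lengths of their paths. Bollobás [1] found cycles of prescribed length modulo $k$, and Thomassen [17] found clique subdivisions with prescribed even residues. Liu and Montgomery [14] proved that a graph of large average degree has cycles of all even lengths in $[(\log L)^8,L]$ for some large $L$. They also found clique subdivisions whose paths all have the same length.

For *induced* subdivisions one has to exclude large bicliques. Call a graph $K_{t,t}$-free if it has no $K_{t,t}$ subgraph. Kühn and Osthus [13] showed that $K_{t,t}$-free graphs of large average degree contain an induced subdivision of any given graph. Their proof finds an induced copy of the 1-subdivision of a dense graph, so it produces only paths of even length.

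Campbell, Davies and Hickingbotham [4, Conjecture 16] conjectured that all paths can be made odd when the target is bipartite, and they report that Hunter has since proved this. The general problem remains: which conditions on the lengths can be imposed?

### 1.1 Our contributions

For a graph $H$ and a function $\ell:E(H)\to\mathbb N$, let $H^\ell$ be obtained by replacing each edge $e$ with a path of $\ell(e)$ edges. A graph $G$ is **$(h,L)$-universal** if it contains $H^\ell$ as an induced subgraph whenever

- $H$ has at most $h$ vertices,
- $(\log L)^{200}\le \ell(e)\le L$ for every $e\in E(H)$, and
- $H^\ell$ is bipartite.

Our main result says that, at some scale, parity is the only obstruction.

**Theorem 1.** *For all $h,L_0\in\mathbb N$ there is a constant $c$ such that, for every $t\ge2$, every $K_{t,t}$-free graph of average degree at least $t^c$ is $(h,L)$-universal for some $L\ge L_0$.*

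The scale $L$ has to depend on the graph, since its girth may be large. The lower end of the interval cannot be reduced to $o(\log L)$ (Appendix B). We have not optimized the exponent $200$.

Theorem 1 settles the problem for congruence conditions.

**Corollary 2 (Dichotomy).** *Fix a graph $H$, a modulus $k$ and $\rho:E(H)\to\mathbb Z$. Let $\mathcal C$ be the class of graphs that contain no induced $H^\ell$ with $\ell\equiv\rho\pmod k$.*

- *If one of the excluded graphs $H^\ell$ is bipartite, then the $K_{t,t}$-free members of $\mathcal C$ have average degree $t^{O(1)}$.*
- *Otherwise, $\mathcal C$ contains $C_4$-free graphs of arbitrarily large average degree.*

It also gives induced cycles and balanced subdivisions with exact lengths.

**Corollary 3.** *For all $h,L_0$ there is $c$ such that every $K_{t,t}$-free graph of average degree at least $t^c$, where $t\geq 2$, contains the following for some $L\ge L_0$:*

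1. *an induced cycle of every even length in $[(\log L)^{201},L]$;*
2. *for every integer $j\in[(\log L)^{200},L]$, an induced subdivision of $K_{h,h}$ in which all paths have length $j$.*

| Requirement | Known for induced subgraphs | This paper |
|---|---|---|
| Congruences | all paths odd (Hunter, see [4]) | every modulus |
| Equal path lengths | some common length [8] | every admissible length in an interval |
| Cycle lengths | all multiples of 4 in an interval [13, 14] | all even lengths in an interval |
| Independent exact lengths | none that we know of | Theorem 1 |

*Table 1. Control over lengths in $K_{t,t}$-free graphs of large average degree.*

The proof first finds an induced subgraph made of small trees joined through single vertices. It contains paths of two different lengths between branching points, and this allows us to change a length by any even amount. We then route paths through an expander formed by these trees.

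**Comparison to known results:** Hunter's theorem is the case $k=2$ of Corollary 2. We know it only through the report in [4] and do not use it. Our construction in Section 3.1 may overlap with his, and we claim no novelty for the parity statement.

Several of our tools are due to Liu and Montgomery [14]: adjusters, large expansions attached to the ends of paths, the limited contact of shortest paths with balls, and a pigeonhole argument for sets that fail to expand. Their theorems do not apply directly, because the length of a route through our trees is not determined by its length in the expander. We therefore prove the versions that we need. Passing to an unbalanced bipartite graph and sampling its small side follows [13, 15]. Comparing paths in a breadth-first search tree goes back to Bondy and Simonovits [2].

**Further related works:** Polynomial bounds in the Kühn–Osthus theorem were obtained in [3, 8], and nearly tight bounds in [10]. Graphs of large girth are studied in [9, 12]. Chudnovsky and Maier [5] consider graphs with few induced cycle lengths. Scott and Seymour [16] find induced cycles of every residue in graphs of large chromatic number and bounded clique number. See [6] for a survey of degree-boundedness.

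## 2 Preliminaries

Logarithms are natural, and the length of a path is its number of edges. For a vertex set $X$, we write $N(X)$ for the set of vertices outside $X$ that have a neighbor in $X$.

We use two known theorems.

**Theorem 4 ([8, 15]).** *For every $k$ there is $c$ such that, for all $t\ge2$, every $K_{t,t}$-free graph of average degree at least $t^c$ has an induced bipartite $C_4$-free subgraph of average degree at least $k$.*

Girão and Hunter [8] provide an induced $C_4$-free subgraph for large $t$, and smaller $t$ are covered by increasing $c$. McCarty's theorem [15], applied to this subgraph, makes it bipartite.

**Theorem 5 (Komlós and Szemerédi [11]; see [14, Theorem 2.2]).** *There is $\varepsilon>0$ such that every graph of average degree $D$ has a subgraph $\Gamma$ of minimum degree at least $D/4$ satisfying*

$$|N(X)|\ \ge\ \frac{\varepsilon |X|}{\log^2(15|X|)}\qquad\text{whenever } 1\le |X|\le |V(\Gamma)|/2. \tag{1}$$

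We assume throughout that $h\ge3$. We also assume that $L_0$ is so large that $22\le(\log L)^{200}\le L-2$ for all $L\ge L_0$.

A subdivision $H^\ell$ is bipartite exactly when some $\sigma:V(H)\to\{0,1\}$ satisfies

$$\ell(xx')\equiv\sigma(x)+\sigma(x')\pmod 2\qquad\text{for all } xx'\in E(H). \tag{2}$$

We can add vertices and edges to $H$ while preserving (2) and the range of $\ell$. Since all lengths exceed one, the old subdivision is induced in the new one. So it suffices to consider $H=K_h$.

A **tree system of width $a$** is a graph $J$ whose vertices are partitioned into **nodes** of two kinds.

- A **connector** is a single vertex.
- A **gadget** induces a rooted tree of depth at most two. Its **root** has at most $a$ **children**, and each child has at most $a$ leaves below it, called **midpoints**.

Each midpoint is adjacent to exactly one connector, and distinct midpoints of a gadget are adjacent to distinct connectors. There are no other edges between nodes. Thus $J$ is bipartite, with the children and connectors on one side.

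An **arm** is a path $(e,y,f,c)$ consisting of a root, a child, a midpoint and a connector. The **skeleton** $\Gamma$ is the bipartite graph on the nodes that has one edge for each arm. Every subgraph of $\Gamma$ is the skeleton of an induced subgraph of $J$, obtained by deleting nodes and midpoints. For a set $W$ of nodes, $J-W$ is obtained by deleting all vertices of these nodes.

A subgraph $F$ of $J$ is **clean** if each of its midpoints has degree two in $F$, and $F$ contains the edge between a root and a child whenever it contains both ends.

**Observation 6.** *Clean subgraphs are induced. A shortest path of $J-W$ whose ends are not midpoints is clean. A union of clean subgraphs is clean if no two of them meet the same gadget.*

Indeed, midpoints have degree two in $J$, and every edge not incident to a midpoint joins a root to a child.

A connector is within distance $5$ of every vertex of an adjacent gadget. Two connectors adjacent to the same gadget are within distance $6$. This gives the following.

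**Observation 7.** *Let a node $z$ be at distance $j$ from a connector $v$ in $\Gamma-W$. Then every vertex of $z$ is within distance $3j+2$ of $v$ in $J-W$. If $z$ is a connector, it is within distance $3j$.*

## 3 Warm-up

### 3.1 Finding a tree system

**Lemma 8.** *For all $r\ge8$ and $D$, every bipartite graph of sufficiently large average degree has a nonempty induced subgraph with sides $A,B$ in which the degrees in $A$ lie in $[r,32r]$ and the degrees in $B$ are at least $D$.*

*Proof.* Pass to an induced subgraph maximizing $\kappa=|E|/|V|$, with sides $|A_0|\ge|B_0|$. Its minimum degree is at least $\kappa$, and at least half of $A_0$ has degree at most $4\kappa$.

Form $B$ by keeping each vertex of $B_0$ independently with probability $2r/\kappa$. Let $A$ consist of the vertices of $A_0$ that have between $r$ and $32r$ neighbors in $B$. For a vertex of degree at most $4\kappa$, the number of neighbors in $B$ is binomial with mean in $[2r,8r]$. It is below $r$ with probability at most $1/4$ by Chebyshev's inequality. It is above $32r$ with probability at most $1/4$ by Markov's inequality.

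Hence $\mathbb E|A|\ge|A_0|/4$ and $\mathbb E|B|\le 2r|A_0|/\kappa$. If $\kappa>8rD$, some outcome has $|A|>D|B|$.

While some vertex of $B$ has fewer than $D$ neighbors in $A$, delete it together with these neighbors. This preserves $|A|>D|B|$ and the degrees of the remaining vertices of $A$. ∎

**Lemma 9.** *For every $a\ge7$, every $C_4$-free bipartite graph of sufficiently large average degree contains an induced tree system of width $a$ whose skeleton has average degree at least $a^2$.*

*Proof.* Apply Lemma 8 with $r=a+1$ and with $D$ large in terms of $a$. Take a maximal family $\mathcal M$ of disjoint $a$-element sets $S\subseteq B$, each contained in the neighborhood of some vertex $e_S\in A$. Put $U=\bigcup\mathcal M$. By maximality, each vertex of $A$ has at most $a-1$ neighbors outside $U$. It therefore has at least two neighbors in $U$.

Let $p=1/(256r)$ and $p'=p/(4a)$. Independently, activate each set of $\mathcal M$ with probability $p$ and mark each vertex of $U$ with probability $p'$. Let $Y$ be the union of the active sets, and let $C$ be the set of marked vertices outside $Y$.

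Call $f\in A$ a *link* of $y\in Y$ if its neighbors in $Y\cup C$ are exactly $y$ and one vertex of $C$. Call an active set $S$ *good* if $N(e_S)\cap(Y\cup C)=S$ and every $y\in S$ has at least $a^2$ links.

Condition on $S$ being active. The first requirement fails with probability at most $32r(p+p')\le1/4$.

For the second, fix $y\in S$. By $C_4$-freeness, the sets $N(f)\setminus\{y\}$ with $f\in N(y)\setminus\{e_S\}$ are pairwise disjoint and avoid $S$. Each contains a vertex $c_f\in U$. Let $E_f$ be the event that $c_f$ is the only marked vertex of $N(f)\setminus\{y\}$ and that no active set meets $N(f)\setminus\{y\}$. This event has probability at least $p'/2$, and it makes $f$ a link of $y$.

Each set $N(f)\setminus\{y\}$ meets at most $32r$ members of $\mathcal M$, and each member meets at most $a$ of these sets. So we can select at least $(D-1)/(32ra+1)$ mutually independent events $E_f$. For large $D$, the probability that $y$ has fewer than $a^2$ links is therefore at most $1/(4a)$.

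Thus an active set is good with probability at least $1/2$. The expected number of good sets is at least $p|\mathcal M|/2$, whereas $\mathbb E|C|\le p|\mathcal M|/4$. Fix an outcome with more good sets than vertices in $C$.

Distinct links of $y$ lead to distinct vertices of $C$. For each good $S$, we can therefore choose $a$ links of every $y\in S$ so that all $a^2$ of them lead to distinct vertices of $C$. Take $e_S$ as a root, $S$ as its children, the chosen links as midpoints, and $C$ as the connectors. By the definitions of links and good sets, these vertices induce a tree system. Every gadget has $a^2$ arms, and the gadgets outnumber the connectors. ∎

### 3.2 Tree systems containing an array

An **$s$-array** consists of distinct connectors $c_{ij}$, for $i,j\in[s]$, together with $s^2$ gadgets. Each of these gadgets must have distinct children $y_1,\dots,y_s$ such that $y_i$ has arms to all connectors $c_{i1},\dots,c_{is}$ of row $i$.

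**Lemma 10.** *A tree system containing an $s$-array with $s=h^2L_0$ is $(h,L_0)$-universal.*

*Proof.* Let $\ell$ and $\sigma$ satisfy (2) for $K_h$, with $22\le\ell\le L_0$. Each gadget of the array joins two connectors of the same row by a clean path of length $4$. It joins two connectors of different rows by a clean path of length $6$.

Assign a gadget to each vertex $x$ of $K_h$. If $\sigma(x)=1$, represent $x$ by the root and take $h-1$ arms through distinct children. If $\sigma(x)=0$, represent $x$ by the child $y_1$ and take its paths of length two to $h-1$ connectors. Use distinct connectors throughout.

For each edge of $K_h$, it remains to join two connectors by a path of a given even length, which is at least $16$. Write this length as $4j+2i$ with $j\ge3$ and $i\in\{2,3\}$. Choose a sequence of $j+1$ connectors with the given ends and unused interior, in which the row changes exactly $i$ times. Join consecutive connectors through unused gadgets.

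In total we use at most $s$ connectors and at most $s^2$ gadgets, so all choices are possible. The union is clean. ∎

If there is no array, then few gadgets can attach heavily to a small set of connectors.

**Lemma 11.** *Suppose a tree system of width $a\ge16s$ has no $s$-array. For any set $U$ of connectors, at most $s^2|U|^{s^2}$ gadgets have at least $a^2/8$ arms to $U$.*

*Proof.* Such a gadget has $s$ children with at least $s$ arms to $U$ each, since otherwise it would have fewer than $2as\le a^2/8$ arms to $U$. It therefore determines an $s\times s$ matrix of distinct elements of $U$. No matrix arises from $s^2$ gadgets. ∎

## 4 Expansion after Deleting Nodes

In Sections 4, 5.1 and 5.2, and in Theorem 19, we work in the following setting. Let $s=h^2L_0$, and let $a$ be sufficiently large in terms of $h$ and $L_0$. Let $J$ be a tree system of width $a$ with no $s$-array. Its skeleton $\Gamma$ has $n$ nodes, satisfies (1), and has minimum degree at least $d=a^2/4$. In particular, every gadget has between $d$ and $4d$ arms.

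Put

$$q=h(h-1),\qquad L=\left\lfloor \exp\!\left(\frac{(\log n)^{1/21}}{q+3}\right)\right\rfloor,\qquad w=L^{q+3},\qquad \lambda=\log w,\qquad m=\lceil(\log n)^4\rceil .$$

Since $n\ge d$, all of $d,n,L,\lambda,m$ are large in terms of $h$ and $L_0$. We have

$$\lambda^{21}\le\log n,\qquad \lambda^5\le m,\qquad m^2\le L,\qquad (\log n)^9\le(\log L)^{200}.$$

A **reservoir** of a connector $v$ is a set $R$ of nodes containing $v$ such that every node of $R$ is within distance $3m$ of $v$ in $\Gamma[R]$. The largest such distance is its radius. Deleting farthest nodes gives reservoirs of every smaller positive size.

**Lemma 12.** *Let $X,Y$ be nonempty sets of nodes that avoid $W$ and have size at least $m|W|$. Then $\Gamma-W$ has an $X$–$Y$ path of length at most $m$.*

*Proof.* Put $\beta=\varepsilon/\log^2(15n)$. If $m|W|\le|S|\le n/2$ and $S\neq\emptyset$, then (1) gives $|N(S)\setminus W|\ge\beta|S|/2$. Since $(1+\beta/2)^{\lfloor m/2\rfloor}>n$, the balls of radius $\lfloor m/2\rfloor$ around $X$ and $Y$ in $\Gamma-W$ both have more than $n/2$ nodes. Hence they meet. ∎

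A single connector need not expand once $W$ is deleted. We show that almost all of them do. Let

$$g(x)=\max\{x^{2/3},\,x/\lambda^3\}.$$

**Definition 13.** Let $W$ be a set of nodes and let $v\notin W$ be a connector. A **trap** at $v$ is a set $X\subseteq V(\Gamma)\setminus W$ containing $v$ such that

- $d/4\le|X|\le w^2$,
- every node of $X$ is within distance $\lambda^5$ of $v$ in $\Gamma[X]$, and
- $|N(X)\setminus W|<g(|X|)$.

A connector $v$ is **$W$-typical** if $v\notin W$, it has at least $d/2$ neighbors outside $W$, and there is no trap at $v$. A gadget is **$W$-rich** if it is not in $W$ and has at least $d/2$ arms to $W$-typical connectors.

**Lemma 14.** *If $|W|\le w$, then at most $\exp(\lambda^{20})$ connectors are not $W$-typical.*

The proof is in Appendix A.

**Lemma 15.** *If $|W|\le w$, then at least $n/6$ gadgets are $W$-rich.*

*Proof.* Connectors have degree at least $d$ and gadgets have degree at most $4d$, so there are at least $n/5$ gadgets. Let $U$ be the set of connectors that are not $W$-typical. By Lemma 14, $|U|\le n^{1/\lambda}$.

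A gadget outside $W$ that is not rich has at least $d/2=a^2/8$ arms to $U$. By Lemma 11, at most $w+s^2n^{s^2/\lambda}\le n/30$ gadgets are not rich. ∎

Typical connectors continue to expand when a few shortest paths are also deleted. A set $Z$ of nodes is **thin over $W$** if it is covered by at most $h^2$ single nodes together with the nodes met by at most $h^2$ paths. Here each path $Q$ must be a shortest path in $J-W_Q$ for some $W_Q\subseteq W\cup Z$.

**Lemma 16.** *Let $v$ be $W$-typical, and let $Z$ be thin over $W$ with $v\notin Z$. Then $v$ has a reservoir of size $w^2$ and radius at most $m$ that avoids $W\cup Z$.*

*Proof.* Let $X_j$ be the ball of radius $j$ around $v$ in $\Gamma-(W\cup Z)$, and let $Q$ be one of the covering paths. Both $Q$ and $X_j$ avoid $W_Q$. So a node of $N(X_j)$ met by $Q$ is within distance $j+1$ of $v$ in $\Gamma-W_Q$. By Observation 7, its vertices are within distance $3j+5$ of $v$ in $J-W_Q$.

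A shortest path has at most $6j+11$ such vertices. Consequently,

$$|N(X_j)\cap Z|\le 12h^2(j+1). \tag{3}$$

In particular, $|X_1|\ge d/2-12h^2\ge d/4$.

Suppose that $1\le j\le\lambda^5$ and that $x=|X_j|$ satisfies $j^2\le x\le w^2$. As $X_j$ is not a trap, $|N(X_j)\setminus W|\ge g(x)$. Since $x\ge d/4$ is large, the right side of (3) is at most $24h^2\sqrt x\le g(x)/2$. Hence

$$|X_{j+1}|\ \ge\ x+g(x)/2\ \ge\ \max\left\{(j+1)^2,\ \Bigl(1+\frac1{2\lambda^3}\Bigr)x\right\}.$$

By induction, this growth continues until the size exceeds $w^2=e^{2\lambda}$. That takes $O(\lambda^4)$ steps, which is fewer than $\lambda^5\le m$. ∎

## 5 Prescribing the Lengths

### 5.1 Branch vertices

A **spider** is a clean tree consisting of a center and $h-1$ otherwise disjoint paths, called **legs**, from the center to connectors. These connectors are its **terminals**.

**Lemma 17.** *For every $\sigma:V(K_h)\to\{0,1\}$ there are spiders, one for each $x\in V(K_h)$, with the following properties.*

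1. *The center for $x$ is a root if $\sigma(x)=1$, and a child if $\sigma(x)=0$.*
2. *Every leg has length at most $7m$, and no node meets two spiders.*
3. *The $q$ terminals have pairwise disjoint reservoirs of size at least $L^{q+2}$. Each reservoir meets the spiders only in its own terminal.*

*Proof.* We first choose $L$ disjoint reservoirs of size $L^{q+2}$ and radius at most $m$, which we call *blocks*. They can be chosen one at a time, because Lemma 15 supplies a connector that is typical for the union of the earlier blocks, and Lemma 16 applies to it with $Z=\emptyset$. Let $W$ be the union of all blocks, so $|W|=w$.

Assign distinct $W$-rich gadgets to the vertices of $K_h$. Even after excluding any $q$ connectors, a rich gadget has at least $a^2/8-q$ arms to typical connectors. These arms use at least $h-1$ children, and some child carries at least $h-1$ of them. We can therefore choose the required centers and join each, through its own gadget, to $h-1$ typical connectors. We make all $q$ of these connectors distinct and call them *sources*.

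We now extend the sources to blocks in $q$ steps. Initially every source is *waiting*, every block is *unclaimed*, and $Z$ consists of the $h$ chosen gadgets. We maintain that $Z$ is thin over $W$ and avoids both the waiting sources and the unclaimed blocks.

In each step, let $W^*$ be the union of $Z$ and the claimed blocks. Let $T$ be the set of connectors outside $W^*$ that lie in an unclaimed block or have a neighbor in one. Choose a shortest path $Q$ in $J-W^*$ from the set of waiting sources to $T$.

We claim that $Q$ exists and has length at most $6m$. Inductively $|Z|\le h+q(6m+1)\le L$, so $|W^*|\le2qL^{q+2}$. By Lemma 16, a waiting source has a reservoir of size $w^2$ and radius at most $m$ outside $W\cup Z$. The unclaimed blocks contain at least $(L-q)L^{q+2}\ge m|W^*|$ nodes. By Lemma 12, the source is within distance $2m$ of an unclaimed block in $\Gamma-W^*$, and hence within distance $2m$ of $T$. Observation 7 proves the claim.

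By minimality, $Q$ contains only one waiting source, and its end $u$ is its only vertex in $T$. A path can enter a gadget only from an adjacent connector. Hence $Q$ meets no unclaimed block, except possibly at $u$.

Claim the block containing $u$ if there is one, and otherwise claim an unclaimed block adjacent to $u$. Together with $u$, this block forms a reservoir of $u$ of radius at most $2m+1$. The source of $Q$ stops waiting, and we add the nodes met by $Q$ to $Z$. The invariants are preserved, since $W^*\subseteq W\cup Z$.

After $q$ steps, the paths $Q$ complete the legs. Their ends $u$ are the terminals, and the spiders are clean by Observation 6. ∎

### 5.2 Adjusters

The next lemma extends a path in two ways whose lengths differ by a small amount.

**Lemma 18.** *Let $|W|\le w$, and let $v$ be a connector with a reservoir of size at least $m|W|$ that avoids $W$. Let $\tau$ be either $\{2,4\}$ or $\{2,6\}$. Then $J-W$ contains a connector $u\ne v$ and two clean $v$–$u$ paths such that:*

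1. *both paths have length at most $16m$, and the difference of their lengths belongs to $\tau$;*
2. *$u$ has a reservoir of size $w^2$ that avoids $W$ and meets the two paths only in $u$.*

*Proof.* In this proof, typical and rich refer to $W$. By Lemmas 16 and 12, every typical connector is within distance $5m$ of $v$ in $\Gamma-W$. It is thus within distance $15m$ of $v$ in $J-W$.

Fix a breadth-first search tree from $v$ in $J-W$. Let $P_x$ be the tree path from $v$ to $x$, and let $\delta(x)$ be its length.

*Choosing an arm.* By Lemma 15, there are at least $dn/12=a^2n/48$ arms from rich gadgets to typical connectors. Call such an arm $(e,y,f,c)$ **blocked** if one of the following holds:

- (i) $P_c$ meets the gadget of the arm;
- (ii) $P_e$ or $P_y$ contains $c$;
- (iii) $P_e$ contains $y$;
- (iv) $y$ has at most four arms to typical connectors.

All tree paths are shortest paths, which lets us count these arms. In (i), the gadget contains one of the five vertices preceding $c$ on $P_c$. This accounts for at most five arms per connector.

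In (ii), $c$ is three steps before $e$ or two steps before $y$, which accounts for at most $a+1$ arms per gadget. In (iii), $y$ is the vertex preceding $e$, which accounts for at most $a$ arms per gadget. Condition (iv) accounts for at most $4a$ arms per gadget.

Altogether at most $(6a+6)n<a^2n/48$ arms are blocked. Fix an arm $(e,y,f,c)$ that is not blocked.

*Choosing two routes.* The following table gives two routes with a common end. Juxtaposition denotes the extension of a path along the arm. Since $J$ is bipartite, the cases are exhaustive.

| $\tau$ | Case | End | Routes | Difference |
|---|---|---|---|---|
| $\{2,4\}$ | $\delta(y)-\delta(c)\in\{0,2\}$ | $c$ | $P_c$ and $P_y\,f\,c$ | $2$ or $4$ |
| $\{2,4\}$ | $\delta(y)-\delta(c)=-2$ | $y$ | $P_y$ and $P_c\,f\,y$ | $4$ |
| $\{2,6\}$ | $\delta(e)-\delta(c)\in\{-1,3\}$ | $c$ | $P_c$ and $P_e\,y\,f\,c$ | $2$ or $6$ |
| $\{2,6\}$ | $\delta(e)-\delta(c)\in\{1,-3\}$ | $e$ | $P_e$ and $P_c\,f\,y\,e$ | $2$ or $6$ |

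A tree path containing $f$ in its interior also contains $y$ and $c$. So the failure of (i)–(iii) ensures that every route is a path. Each route is clean: the tree paths are clean, and the extensions create no root–child pair without the edge between them.

*Reaching a connector.* If the common end is $c$, put $u=c$. By (ii), we have $u\ne v$.

Suppose the common end is $y$. Among the connectors on arms of $y$, at most one lies on $P_y$. At most three lie on $P_c$, since they are at even distance at most four from $c$. By (iv), $y$ has an arm to a typical connector $u$ on neither route. Extend both routes from $y$ to $u$ along this arm.

Suppose the common end is $e$. The routes contain at most two children of $e$. Among the connectors adjacent to its gadget, at most one lies on $P_e$ and at most four lie on $P_c$. Since $d/2>2a+5$, some arm $(e,y',f',u)$ has a typical end $u$ and has both $y'$ and $u$ outside the routes. Extend both routes along it.

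In every case we obtain two clean $v$–$u$ paths of length at most $15m+6\le16m$. Let $Z$ be the set of nodes they meet, other than $u$. It is covered by the nodes met by $P_c$ and by one of $P_y,P_e$. Hence $Z$ is thin over $W$, and Lemma 16 gives the reservoir of $u$. ∎

### 5.3 Assembling the subdivision

**Theorem 19.** *In the setting of Section 4, $J$ is $(h,L)$-universal.*

*Proof.* Let $\ell$ and $\sigma$ satisfy (2) for $K_h$, with $(\log n)^9\le\ell\le L$. Take the spiders of Lemma 17, and assign to each edge of $K_h$ one leg at each of its ends.

Number the terminals $v_1,\dots,v_q$ so that $v_{2i-1}$ and $v_{2i}$ belong to the $i$-th edge. Shrink the reservoir of $v_j$ to a reservoir $R_j$ of size $L^{q+3-j}$. We process the edges in order.

Let $F$ denote the set of nodes met by the construction so far, including both routes of every adjuster, but excluding terminals that are still to be extended or joined. We will use at most $L$ adjusters per edge, each meeting at most $33m$ nodes. Thus $|F|\le L^2$ at all times. The reservoirs still in use will always avoid $F$.

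Consider the $i$-th edge. Let $\ell^*$ be its prescribed length minus the lengths of its two legs. A leg is odd exactly when its center is a root, so (2) shows that $\ell^*$ is even. Moreover, $\ell^*\ge(\log n)^9-14m$.

*Extending.* Start with the current terminal $v=v_{2i-1}$ and with $S=0$. While $\ell^*-S>40m$, apply Lemma 18 to $v$ with

$$W=F\cup R_{2i}\cup\dots\cup R_q,$$

alternating between $\tau=\{2,4\}$ and $\tau=\{2,6\}$. Add the length of the shorter route to $S$. Discard the old reservoir of $v$, and make $u$ the current terminal, with its new reservoir.

The lemma applies because $|W|\le3L^{q+3-2i}\le w$, while the current reservoir has size at least $L^{q+4-2i}\ge m|W|$.

When the process stops, $24m<\ell^*-S\le40m$. The number of adjusters is at least $(\ell^*-40m)/(16m)\ge100m$. In particular, there are at least $50m$ for each choice of $\tau$.

*Closing.* Let $W'=F\cup R_{2i+1}\cup\dots\cup R_q$, so $|W'|\le3L^{q+2-2i}$. The reservoirs of the current terminal and of $v_{2i}$ avoid $W'$ and have size at least $m|W'|$. By Lemma 12, these two terminals are within distance $7m$ in $\Gamma-W'$. Join them by a shortest path $Q$ in $J-W'$, whose length $|Q|$ is at most $21m$.

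*Adjusting.* Paths between connectors have even length. Hence the deficit $\Delta=\ell^*-S-|Q|$ is even, and $3m<\Delta\le40m$.

If at least $20m$ adjusters have difference $2$, use the longer route in $\Delta/2$ of them. Otherwise, at least $30m$ adjusters have difference $4$ and at least $30m$ have difference $6$. Write $\Delta$ as $4j$ or $4j+6$ with $0\le j\le10m$, and use the longer route in the corresponding adjusters. In all remaining adjusters use the shorter route. The $i$-th edge now has exactly its prescribed length.

The spiders, chosen routes and closing paths share no nodes except the connectors at which they are concatenated. Their union is therefore a copy of $K_h^\ell$. All these pieces are clean, so the copy is induced by Observation 6. ∎

**Theorem 1 (restated).** *For all $h,L_0$ there is $c$ such that, for every $t\ge2$, every $K_{t,t}$-free graph of average degree at least $t^c$ is $(h,L)$-universal for some $L\ge L_0$.*

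*Proof.* Choose $a$ large enough for Section 4. For a suitable $c$, Theorem 4 and Lemma 9 give an induced tree system of width $a$ whose skeleton has average degree at least $a^2$. By Theorem 5, we can pass to an induced tree system whose skeleton satisfies (1) and has minimum degree at least $a^2/4$.

If this system contains an $h^2L_0$-array, apply Lemma 10. Otherwise apply Theorem 19, where $L\ge L_0$ because $a$ is large. ∎

*Proof of Corollary 2.* Suppose that $H^{\ell_0}$ is bipartite and $\ell_0\equiv\rho\pmod k$. Choose $L_0$ so that $[(\log L)^{200},L]$ contains $2k$ consecutive integers for every $L\ge L_0$. Then some $\ell\equiv\ell_0\pmod{2k}$ takes all its values in this interval. The graph $H^\ell$ is bipartite, so Theorem 1 applies.

If none of the excluded graphs is bipartite, then $\mathcal C$ contains the incidence graphs of all finite projective planes. ∎

*Proof of Corollary 3.* For the first part, take $H=K_3$ and split the cycle length into three nearly equal parts. For the second, take $H=K_{h,h}$ and let $\ell$ be constant. In both cases $H^\ell$ is bipartite. Apply Theorem 1 with $\max\{3,2h\}$ in place of $h$. ∎

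## A Counting Traps

**Lemma 14 (restated).** *If $|W|\le w$, then at most $\exp(\lambda^{20})$ connectors are not $W$-typical.*

*Proof.* The gadgets in $W$ have at most $4dw$ arms in total. Hence at most $8w$ connectors have fewer than $d/2$ neighbors outside $W$. At most $w$ further connectors lie in $W$. If the lemma fails, then at least $\exp(\lambda^{20})/2$ connectors $v$ have a trap $X_v$.

Every node of a trap has at most $2w^2$ neighbors outside $W$. If $X_u$ meets $X_v$, then $u$ is reached from $v$ by a path of length at most $2\lambda^5$ through such nodes. For a given $v$, the number of possible $u$ is therefore at most

$$(2w^2)^{2\lambda^5+1}\le\exp(\lambda^7).$$

We select disjoint traps greedily and then keep those of the most frequent size. This leaves at least $\exp(\lambda^{20}/2)$ pairwise disjoint traps of a common size $x$, where $d/4\le x\le w^2$.

*Case 1: $x\ge\lambda^9$.* Here $g(x)=x/\lambda^3\ge1$. Let $U$ be the union of $w$ of the traps, so $|U|=wx\le w^3\le n/2$. Then

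$$|N(U)|\le |W|+\frac{wx}{\lambda^3}\le\frac{2|U|}{\lambda^3}.$$

On the other hand, (1) gives $|N(U)|\ge\varepsilon|U|/(4\lambda)^2$. This is a contradiction for large $\lambda$.

*Case 2: $x<\lambda^9$.* Here $g(x)=x^{2/3}$ and $d\le4x$. At most $4dw\le16\lambda^9w$ connectors have a neighbor in $W$. Discard the traps containing any of them.

For each remaining trap $X$, the set $N(X)\cap W$ consists of neighbors of gadgets in $X$. Its size is therefore at most $4dx\le16x^2$. The number of possibilities for this set is at most

$$(w+1)^{16\lambda^{18}}\le\exp(17\lambda^{19}).$$

So we can find $16x^2$ traps that have the same neighbors in $W$. Their union $U$ has size $16x^3\le n/2$ and satisfies

$$|N(U)|\le16x^2+16x^2\cdot x^{2/3}\le\frac{2|U|}{x^{1/3}}.$$

By (1), however, $|N(U)|\ge\varepsilon|U|/\log^2(240x^3)$. This is a contradiction, since $x\ge d/4$ is large. ∎

## B Lower Bounds

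Bipartiteness cannot be dropped from Theorem 1, because the host graph may be the incidence graph of a projective plane. The next proposition shows that the exponent $200$ cannot be replaced by a number below $1$, already for $H=C_4$ and constant $\ell$.

**Proposition 20.** *Let $f:\mathbb N\to\mathbb N$ satisfy $f(L)=o(\log L)$. For every $d\ge3$ there is a $d$-regular $C_4$-free graph that, for every $L$, misses at least one of the cycles $C_{4f(L)}$ and $C_{4L}$.*

*Proof.* Choose $L_1$ such that $4f(L)<\log L/(2\log d)$ for all $L\ge L_1$, and let $\gamma=4L_1+5$. By Erdős and Sachs [7], there is a $d$-regular graph of girth at least $\gamma$ with fewer than $d^{2\gamma}$ vertices.

If this graph contains $C_{4L}$, then $L_1\le L<d^{2\gamma}$. It follows that $4f(L)<\gamma$, so the graph does not contain $C_{4f(L)}$. ∎
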